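\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Mutually unbiased bases for a continuous variable]{Infinitely many mutually unbiased bases containing position and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 81P15, Secondary 42A38, 05B15, 28D05.\\
\textit{Keywords and phrases.} Mutually unbiased bases, continuous variables, Zak transform, Poisson summation, orthomorphism.}

\begin{abstract}
S.~Weigert and M.~Wilkinson asked whether a single continuous quantum variable admits more than three mutually unbiased bases. We show that their triple, which contains the position and momentum bases, extends to an infinite family with one common overlap, and that this family can be chosen so as to determine every mixed state. No such family is uncountable, so the maximal number is exactly $\aleph_0$. The same holds for any finite number of variables. A fourth basis is given by an explicit formula. The bases come from measure preserving orthomorphisms of the circle. As a by-product, we obtain a large class of unimodular functions with unimodular Fourier transform.
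\end{abstract}
\maketitle

\section{Introduction}
Write $e(t):=e^{2\pi it}$ and choose units in which $2\pi\hbar=1$. The eigenstates of the position $q$ and the momentum $p$ of a particle on a line then satisfy the familiar relation
\begin{equation*}
\left|\langle q=x\,|\,p=s\rangle\right|=|e(sx)|=1\qquad (x,s\in\R).
\end{equation*}
Orthonormal bases of $\mathbb{C}^d$ are called mutually unbiased if, in the same way, all inner products between vectors of different bases have equal modulus. There are at most $d+1$ such bases. When $d$ is a prime power this number is attained, and the corresponding measurements determine every state \cite{iv,wf}. The subject is surveyed in \cite{mw}.

Weigert and Wilkinson \cite{ww} carried the notion over to $N$ continuous variables. They consider complete families $\{\psi^b_s\}$ with a continuous label $s$ such that
\begin{equation}\label{formal}
\langle\psi^b_s,\psi^b_t\rangle=\delta(s-t),\qquad |\langle\psi^b_s,\psi^{b'}_t\rangle|=\kappa\quad(b\neq b'),
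\end{equation}
where $\kappa>0$ does not depend on $s,t,b$ or $b'$.

We give (\ref{formal}) its usual rigorous meaning. A \emph{basis} is a unitary operator $U$ on $L^2(\R^N)$, the value $(U\varphi)(s)$ being the coefficient of $\varphi$ along $\psi_s$. If
\begin{equation}\label{wave}
(U^{-1}g)(x)=\int_{\R^N}g(s)\psi_s(x)\,ds\qquad(g\in L^1\cap L^2),
\end{equation}
we call the $\psi_s$ the \emph{wave functions} of $U$. Two bases $U$ and $U'$ are \emph{unbiased with overlap} $\kappa$ if there is a measurable kernel $K$ with
\begin{equation}\label{unb}
(U'U^{-1}g)(t)=\int_{\R^N}K(t,s)g(s)\,ds\quad(g\in L^1\cap L^2),\qquad |K(t,s)|=\kappa.
\end{equation}
Taking adjoints shows that this relation is symmetric. A family of bases is \emph{mutually unbiased} if (\ref{unb}) holds for every pair of its members with the same $\kappa$. The last requirement is essential, since any two non-parallel quadratures $\alpha q+\beta p$ satisfy (\ref{unb}) with some $\kappa$ depending on the pair.

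The position basis is the identity operator. The momentum basis and the eigenbasis of $p-q$ have the wave functions
\begin{equation}\label{triple}
e(s\cdot x)\qquad\text{and}\qquad e\left(\tfrac12|x|^2+s\cdot x\right)
\end{equation}
respectively. These three bases are mutually unbiased with $\kappa=1$, and we refer to them as the \emph{standard triple}.

It is shown in \cite{ww} that for $N=1$ there are no four mutually unbiased quadrature bases, and five bases are exhibited for $N=2$. That paper closes with two questions about $N=1$. Do more than three mutually unbiased bases exist? Can position and momentum be supplemented by a third basis qualitatively different from the one in (\ref{triple})?

To our knowledge, no fourth basis has been found since. The review of D.~McNulty and Weigert \cite[Section 9.13]{mw} points out that the link with tomography appears to be broken, since the three bases do not determine an arbitrary state. Periodic coarse graining of quadratures yields unbiased measurements with finitely many outcomes \cite{pwtr,srtw}, but their projections have infinite rank. W.~van Dam and A.~Russell \cite{dr} found $\ell+1$ mutually unbiased bases in $L^2(\mathbb{Q}_\ell)$ for each odd prime $\ell$. Their finite families can be moved to $L^2(\R)$ by an abstract isomorphism, but this does not produce the position and momentum bases.

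In this paper we answer both questions affirmatively and determine the maximal number of bases for every $N$.

Let $Q:=[0,1)^N$, which we identify with the torus $\T^N=\R^N/\Z^N$. Let $\lfloor x\rfloor\in\Z^N$ and $\{x\}\in Q$ be the integer and fractional parts of $x\in\R^N$. By a \emph{Lebesgue automorphism} we mean a Borel map $\sigma:\T^N\to\T^N$ which preserves Lebesgue measure and for which there is a Borel map $\sigma^{-1}$ with $\sigma^{-1}(\sigma(u))=u$ for almost all $u$. The Fourier transform is $\widehat f(s)=\int f(x)e(-s\cdot x)\,dx$.

Weigert and Wilkinson observe that their second question leads to the equations $|f|=|\widehat f|=1$, and that there would be no further bases if all solutions had quadratic phases. In fact every Lebesgue automorphism gives solutions.

\begin{theorem}\label{biuni}
Let $\sigma$ be a Lebesgue automorphism of $\T^N$ and let $c$ be a Borel function on $Q$ with $|c|=1$. Define
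\begin{equation*}
f(u+k):=c(u)\,e(k\cdot\sigma(u))\qquad(u\in Q,\ k\in\Z^N).
\end{equation*}
Then the Fourier transform of the tempered distribution $f$ is the unimodular function
\begin{equation}\label{fhat}
\widehat f(v+n)=c(u)\,e(-u\cdot(v+n)),\qquad u=\sigma^{-1}(v)\qquad(v\in Q,\ n\in\Z^N).
\end{equation}
\end{theorem}

For $N=1$ and $\sigma(u)=\{u+\frac12\}$, this includes the functions $e(\frac12x^2+\gamma(x))$ with $\gamma$ real and of period $1$, a form of the classical Talbot effect. The general formula is a continuous counterpart of the biunimodular sequences of square length built from a permutation; see G.~Bj\"orck and B.~Saffari \cite{bs}. A less regular choice of $\sigma$ settles both questions at once.

\begin{theorem}\label{four}
For $u\in[0,1)$, let $\tau(u)$ be obtained by interchanging the digits $1$ and $2$ throughout the ternary expansion of $u$. Then
\begin{equation}\label{fourth}
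\psi_s(x):=e\Big(\lfloor s\rfloor\{x\}+\lfloor x\rfloor\big(\tau(\{x\})+\{s\}\big)\Big)\qquad(s,x\in\R)
\end{equation}
are the wave functions of a basis of $L^2(\R)$ which is unbiased, with overlap $1$, to each member of the standard triple.
\end{theorem}

The property of $\tau$ that matters is that both $\tau(u)$ and $\tau(u)-u$ are Lebesgue automorphisms. In a finite abelian group, a permutation with the analogous property is called an orthomorphism, and orthomorphisms whose differences are permutations give mutually orthogonal Latin squares \cite{ev}. A cyclic group of even order has no orthomorphism at all. The circle, in contrast, has infinitely many orthogonal ones.

\begin{theorem}\label{ortho}
There are Borel maps $\sigma_0,\sigma_1,\sigma_2,\ldots$ from $\T$ to $\T$, with $\sigma_0(u)=0$ and $\sigma_1(u)=u$, such that $\sigma_j-\sigma_i$ is a Lebesgue automorphism whenever $i\neq j$.
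\end{theorem}

P.~Wocjan and T.~Beth \cite{wb} used orthogonal Latin squares of order $n$ to construct mutually unbiased bases in dimension $n^2$. We apply their idea on the square $Q\times Q$ of the Zak transform, where position, momentum and $p-q$ correspond to the vertical, horizontal and diagonal lines. Together with Theorem \ref{ortho}, this leads to our main result.

\begin{theorem}\label{main}
Let $N\geq1$. The standard triple is contained in a countably infinite family $\mathcal{U}$ of mutually unbiased bases of $L^2(\R^N)$ with overlap $1$. Moreover, $\mathcal{U}$ can be chosen so that every density operator $\varrho$ on $L^2(\R^N)$ is determined by the probabilities
\begin{equation}\label{prob}
P_U(\varrho):=\operatorname{tr}\left(\varrho\,U^{-1}\mathbf{1}_QU\right)\qquad(U\in\mathcal{U})
\end{equation}
that the outcome of a measurement in the basis $U$ lies in $Q$.
\end{theorem}

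Thus mutually unbiased bases can determine all states of a continuous variable, as they do in prime power dimensions. The following simple bound shows that the number of bases in Theorem \ref{main} is the largest possible.

\begin{theorem}\label{upper}
Every family of mutually unbiased bases of $L^2(\R^N)$ is at most countable.
\end{theorem}

Section 2 collects the facts we need about the Zak transform and the infinite torus. Section 3 attaches a basis to each Borel map of $\T^N$ and computes the overlaps of these bases. Theorems \ref{biuni} and \ref{four} are proved in Section 4, Theorem \ref{ortho} in Section 5, and Theorems \ref{main} and \ref{upper} in Section 6. The last section discusses regularity and some questions that remain.

\section{Preliminary results}
Inner products are linear in the first argument. Functions on $Q\times Q$ are always extended periodically in the second variable. The Zak transform \cite[Chapter 8]{gr} of $\varphi\in L^2(\R^N)$ is
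\begin{equation*}
(Z\varphi)(u,v):=\sum_{k\in\Z^N}\varphi(u+k)e(-k\cdot v)\qquad(u,v\in Q).
\end{equation*}
By Parseval's identity, $Z$ is a unitary map onto $L^2(Q\times Q)$, with inverse
\begin{equation}\label{zinv}
(Z^{-1}F)(u+k)=\int_QF(u,v)e(k\cdot v)\,dv.
\end{equation}
For a Schwartz function $\varphi$, Poisson's summation formula gives
\begin{equation}\label{poisson}
(Z\varphi)(u,v)=\sum_{n\in\Z^N}\widehat\varphi(v+n)\,e(u\cdot(v+n)).
\end{equation}

If $\sigma$ is a Lebesgue automorphism and $\Phi$ is a Borel function for which either side converges absolutely, then
\begin{equation}\label{change}
\int_Q\Phi(u,\sigma(u))\,du=\int_Q\Phi(\sigma^{-1}(v),v)\,dv.
\end{equation}
Indeed, we may replace the first argument on the left by $\sigma^{-1}(\sigma(u))$ and use that $\sigma$ preserves the measure. Negatives, translates and Cartesian products of Lebesgue automorphisms are again Lebesgue automorphisms.

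Next, let $\Omega$ be the compact group of sequences $(z_1,z_2,\ldots)$ with $z_j\in\T$, and let $\lambda$ be its Haar probability measure. Put $z_0:=0$ and
\begin{equation*}
\mathcal{D}:=\{z_j-z_i:0\leq i<j\},\qquad \mathcal{D}_r:=\{z_j-z_i:0\leq i<j\leq r\}.
\end{equation*}
We regard the members of $\mathcal{D}$ as $\T$-valued random variables on $\Omega$. If $D,D'\in\mathcal{D}$ are distinct, the character $e(nD+n'D')$ is trivial only for $n=n'=0$. Hence, under $\lambda$, the members of $\mathcal{D}$ are uniformly distributed and pairwise independent.

We write $\E(\,\cdot\mid\cdot\,)$ for conditional expectation under $\lambda$. For a character $\chi$ of $\Omega$, the function $\E(\chi\mid D')$ equals $\chi$ if $\chi$ is a power of $e(D')$, and vanishes otherwise. The corresponding statement holds when we condition on two members of $\mathcal{D}$.

\begin{lemma}\label{rl}
Let $D,D'\in\mathcal{D}$ be distinct and let $G$ be continuous on $\Omega$. As $|L|\to\infty$ through the integers,
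\begin{equation*}
\big\|\E\big(G\,e(LD)\mid D'\big)\big\|_\infty\to0,\qquad\text{and hence}\qquad\int_\Omega G\,e(LD)\,d\lambda\to0.
\end{equation*}
\end{lemma}
\begin{proof}
Conditional expectation does not increase the supremum norm, and trigonometric polynomials are uniformly dense in $C(\Omega)$. So we may assume that $G$ is a character. Then $G\,e(LD)$ is a power of $e(D')$ for at most one value of $L$, and the conditional expectation vanishes for all other values.
\end{proof}

\section{An integral representation for the overlaps}
Let $\sigma:Q\to\T^N$ be any Borel map and let $w$ be a Borel function on $Q\times Q$ with $|w|=1$. For $a\in Q$ and $m\in\Z^N$, define
\begin{equation}\label{U}
(U_{\sigma,w}\varphi)(a+m):=\int_Q(\overline{w}\,Z\varphi)(u,\sigma(u)+a)\,e(-m\cdot u)\,du.
\end{equation}
In words, we restrict $\overline{w}\,Z\varphi$ to a translate of the graph of $\sigma$ and expand the restriction in a Fourier series.

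\begin{theorem}\label{overlap}
The operator $U_{\sigma,w}$ is a basis, with wave functions
\begin{equation}\label{psi}
\psi_{a+m}(u+k)=w(u,\sigma(u)+a)\,e\big(m\cdot u+k\cdot(\sigma(u)+a)\big),
\end{equation}
where $a,u\in Q$ and $m,k\in\Z^N$. In particular, it is unbiased to the position basis with overlap $1$.

If $(\sigma',w')$ is a second such pair and $\Delta:=\sigma-\sigma'$ is a Lebesgue automorphism, then $U_{\sigma,w}$ and $U_{\sigma',w'}$ are unbiased with overlap $1$. For $a,b\in Q$ and $m,n\in\Z^N$, the kernel of $U_{\sigma',w'}U_{\sigma,w}^{-1}$ is
\begin{equation}\label{kernel}
K(b+n,a+m)=(w\overline{w'})(u,\sigma'(u)+b)\,e((m-n)\cdot u),\qquad u=\Delta^{-1}(\{b-a\}).
\end{equation}
\end{theorem}
\begin{proof}
We have $U_{\sigma,w}=CSZ$, where
\begin{equation*}
(SF)(u,a):=(\overline{w}F)(u,\sigma(u)+a),\qquad (CG)(a+m):=\int_QG(u,a)e(-m\cdot u)\,du.
\end{equation*}
The map $(u,a)\mapsto(u,\sigma(u)+a)$ is a bijection of $Q\times\T^N$ which preserves the measure, by Fubini's theorem. Hence $S$ is unitary on $L^2(Q\times Q)$. By Parseval's identity, $C$ is a unitary map onto $L^2(\R^N)$. Therefore $U_{\sigma,w}$ is unitary.

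Let $g\in L^1\cap L^2$ and put $F:=S^{-1}C^{-1}g$, so that $F=ZU_{\sigma,w}^{-1}g$. The function $\sum_m|g(a+m)|$ is integrable over $a\in Q$. Hence, for almost all $(u,v)$,
\begin{equation}\label{F}
F(u,v)=w(u,v)\sum_{m\in\Z^N}g\big(\{v-\sigma(u)\}+m\big)\,e(m\cdot u),
\end{equation}
and the series converges absolutely. Insert (\ref{F}) in (\ref{zinv}) and substitute $v=\sigma(u)+a$. This gives (\ref{wave}) with the functions (\ref{psi}). These have modulus $1$, which proves the first part.

For almost every $b$, formula (\ref{F}) holds at $v=\sigma'(u)+b$ for almost all $u$, because $(u,b)\mapsto(u,\sigma'(u)+b)$ preserves the measure. So (\ref{U}) gives
\begin{align*}
&(U_{\sigma',w'}U_{\sigma,w}^{-1}g)(b+n)\\
&\qquad=\int_Q(w\overline{w'})(u,\sigma'(u)+b)\sum_{m\in\Z^N}g\big(\{b-\Delta(u)\}+m\big)\,e((m-n)\cdot u)\,du.
\end{align*}
The map $u\mapsto a=\{b-\Delta(u)\}$ is a Lebesgue automorphism, with inverse $a\mapsto\Delta^{-1}(\{b-a\})$. By (\ref{change}), the last integral converges absolutely and equals
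\begin{equation*}
\sum_{m\in\Z^N}\int_QK(b+n,a+m)\,g(a+m)\,da,
\end{equation*}
with $K$ as in (\ref{kernel}). Since $|K|=1$, the proof is complete.
\end{proof}

Both bases in (\ref{triple}) are special cases. For
\begin{equation}\label{mom}
\sigma(u)=0,\qquad w(u,v)=e(u\cdot\{v\}),
\end{equation}
the right-hand side of (\ref{psi}) is $e(u\cdot a+m\cdot u+k\cdot a)=e((a+m)\cdot(u+k))$. So we obtain the momentum basis. Now let $h:=(\frac12,\ldots,\frac12)$ and take
\begin{equation}\label{chirp}
\sigma(u)=u+h,\qquad w(u,v)=e\left(\tfrac12|u|^2+u\cdot\{v-u-h\}\right).
\end{equation}
Since $k\cdot h\equiv\frac12|k|^2\pmod 1$, the right-hand side of (\ref{psi}) becomes
\begin{equation*}
e\left(\tfrac12|u|^2+u\cdot a+m\cdot u+k\cdot(u+h+a)\right)=e\left(\tfrac12|u+k|^2+(a+m)\cdot(u+k)\right).
\end{equation*}
This is the eigenbasis of $p-q$.

\section{Proofs of Theorems \ref{biuni} and \ref{four}: An explicit fourth basis}
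\begin{proof}[Proof of Theorem \textup{\ref{biuni}}]
Let $\varphi$ be a Schwartz function, and regard $\sigma(u)$ as a point of $Q$. By (\ref{poisson}),
\begin{align*}
\int_{\R^N}f\,\overline{\varphi}\,dx&=\int_Qc(u)\,\overline{(Z\varphi)(u,\sigma(u))}\,du\\
&=\sum_{n\in\Z^N}\int_Qc(u)\,e(-u\cdot(\sigma(u)+n))\,\overline{\widehat\varphi(\sigma(u)+n)}\,du.
\end{align*}
By (\ref{change}), the last expression is the integral over $\R^N$ of the function (\ref{fhat}) against $\overline{\widehat\varphi}$. This identifies (\ref{fhat}) as the Fourier transform of $f$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{four}}]
Write $u\in[0,1)$ as $\sum_{j\geq1}d_j3^{-j}$, with digits $d_j\in\{0,1,2\}$ that are not eventually equal to $2$. For a permutation $\beta$ of $\{0,1,2\}$, let
\begin{equation*}
T_\beta(u):=\sum_{j\geq1}\beta(d_j)3^{-j}\pmod1.
\end{equation*}
Maps of this kind also give the fractal optimal transport plans of \cite{dgn}. Under Lebesgue measure the digits are independent and uniformly distributed, so $T_\beta$ preserves the measure. Also $T_{\beta^{-1}}(T_\beta(u))=u$ unless the digits of $u$ are eventually constant. Hence $T_\beta$ is a Lebesgue automorphism.

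Let $\beta$ interchange $1$ and $2$, so that $\tau=T_\beta$. Since $\frac12=\sum_{j\geq1}3^{-j}$ and $-\frac12\equiv\frac12\pmod1$, we have
\begin{equation*}
\tau(u)-\left(u+\tfrac12\right)\equiv\sum_{j\geq1}\big(\beta(d_j)-d_j+1\big)3^{-j}\pmod1.
\end{equation*}
The map $d\mapsto\beta(d)-d+1$ sends $0,1,2$ to $1,2,0$, so it is again a permutation. Thus both $\tau(u)$ and $\tau(u)-(u+\frac12)$ are Lebesgue automorphisms.

By Theorem \ref{overlap}, (\ref{mom}) and (\ref{chirp}), the basis $U_{\tau,1}$ is unbiased with overlap $1$ to all three members of the standard triple. Its wave functions (\ref{psi}) are the functions (\ref{fourth}).
\end{proof}

\textbf{Remark.} The functions (\ref{fourth}) are continuous in $x$ outside the triadic rationals. On the other hand, $\psi_s(u+1)/\psi_s(u)=e(\tau(u)+s)$ for $0\le u<1$, and $\tau$ has the one-sided limits $\frac16$ and $\frac23$ at $u=\frac13$. Hence no $\psi_s$ agrees almost everywhere with a continuous function, and in particular none has a quadratic phase.

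\section{Proof of Theorem \ref{ortho}: Orthomorphisms of the circle}
We construct the joint distribution of $\sigma_1(u),\sigma_2(u),\ldots$ rather than the maps themselves. The method extends the classical fact that a doubly stochastic measure can be approximated by graphs of measure preserving bijections \cite{br}. The new point is that infinitely many distributions must be kept exactly uniform.

Let $\mathcal{N}$ be the set of Borel probability measures on $\Omega$ under which every $D\in\mathcal{D}$ is uniformly distributed. It contains $\lambda$ and is closed in the weak topology, so it is a non-empty compact metrizable space. A sequence in $\mathcal{N}$ converges if and only if each of its Fourier coefficients does.

For $D\in\mathcal{D}$, $l\geq1$ and $\varepsilon>0$, let $\mathcal{O}(D,l,\varepsilon)$ be the set of $\nu\in\mathcal{N}$ such that
\begin{equation*}
\int_\Omega|e(z_l)-F(D)|\,d\nu<\varepsilon\qquad\text{for some }F\in C(\T).
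\end{equation*}
For fixed $F$ the integral is continuous in $\nu$. Hence this set is open.

\begin{lemma}\label{dense}
Each set $\mathcal{O}(D,l,\varepsilon)$ is dense in $\mathcal{N}$.
\end{lemma}
\begin{proof}
If $D=z_l$, the set is all of $\mathcal{N}$. So assume that $D\neq z_l$.

\emph{Step 1: Smoothing.} Let $\nu\in\mathcal{N}$. Convolve the distribution of $(z_1,\ldots,z_r)$ under $\nu$ with the Fej\'er kernel of order $r$ in each variable. The result has a density $\widetilde\rho_r$, which is a non-negative trigonometric polynomial. Put
\begin{equation*}
\rho_r:=\left(1-\tfrac1r\right)\widetilde\rho_r(z_1,\ldots,z_r)+\tfrac1r.
\end{equation*}
Adding an independent variable to a uniform one leaves it uniform, so the members of $\mathcal{D}_r$ are uniform under $\rho_r\lambda$. The remaining members of $\mathcal{D}$ are uniform under any probability measure whose density with respect to $\lambda$ depends only on $z_1,\ldots,z_r$. Thus $\rho_r\lambda\in\mathcal{N}$. Comparing Fourier coefficients, we see that $\rho_r\lambda\to\nu$.

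It therefore suffices to approximate a measure $\rho\lambda\in\mathcal{N}$, where $\rho$ is a strictly positive trigonometric polynomial in $z_1,\ldots,z_r$ and $D,z_l\in\mathcal{D}_r$.

\emph{Step 2: Encoding $z_l$ in $D$.} Under $\lambda$, the pair $(z_l,D)$ is uniform on $\T^2$. Under $\rho\lambda$, it has the density $P$ given by $P(z_l,D)=\E(\rho\mid z_l,D)$. This is a strictly positive trigonometric polynomial. Since $D$ is uniform, $\int_\T P(y,t)\,dy=1$ for every $t$. Put
\begin{equation*}
H(y,t):=\int_0^yP(y',t)\,dy'\pmod1.
\end{equation*}
Then $(y,t)\mapsto(H(y,t),t)$ is a continuous bijection of $\T^2$, and hence a homeomorphism. Write its inverse as $(\theta,t)\mapsto(Y(\theta,t),t)$, and let $\Theta:=H(z_l,D)$. We have
\begin{equation*}
z_l=Y(\Theta,D),
\end{equation*}
and the pair $(\Theta,D)$ is uniform on $\T^2$ under $\rho\lambda$.

Since $Y$ is uniformly continuous, there is a Fej\'er kernel $J$ such that
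\begin{equation}\label{fejer}
\int_\T\sup_{\theta',t}\big|e(Y(\theta'+\theta,t))-e(Y(\theta',t))\big|\,J(\theta)\,d\theta<\frac\varepsilon2.
\end{equation}
For a positive integer $M$, define
\begin{equation*}
\mu_M:=\rho\,J(\Theta-MD),\qquad F_M(t):=e(Y(Mt,t)).
\end{equation*}
Then $\mu_M$ is a non-negative function of $z_1,\ldots,z_r$, and $F_M$ is continuous. Under $\mu_M\lambda$, the pair $(\Theta-MD,D)$ has the distribution $J(\theta)\,d\theta\,dt$. In particular, $\mu_M\lambda$ is a probability measure under which $D$ is uniform. By (\ref{fejer}),
\begin{equation}\label{close}
\int_\Omega|e(z_l)-F_M(D)|\,\mu_M\,d\lambda<\frac\varepsilon2.
\end{equation}

Expanding $J$ gives the finite sum
\begin{equation}\label{expand}
\mu_M=\rho+\sum_{n\neq0}\widehat J(n)\,\rho\,e(n\Theta)\,e(-nMD),
\end{equation}
in which the continuous functions $\rho\,e(n\Theta)$ do not depend on $M$. Multiplying (\ref{expand}) by a continuous function and applying Lemma \ref{rl}, we find that $\mu_M\lambda\to\rho\lambda$ weakly as $M\to\infty$.

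\emph{Step 3: Restoring the other distributions.} For $D'\in\mathcal{D}_r$, define $R_{D'}$ by
\begin{equation*}
\E(\mu_M\mid D')=1+R_{D'}(D').
\end{equation*}
Each $R_{D'}$ has mean zero on $\T$, and $R_D=0$. Since $\E(\rho\mid D')=1$, it follows from (\ref{expand}) and Lemma \ref{rl} that
\begin{equation*}
\eta_M:=\sum_{D'\in\mathcal{D}_r}\|R_{D'}\|_\infty\to0\qquad(M\to\infty).
\end{equation*}
The function
\begin{equation*}
B_M:=\eta_M-\sum_{D'\in\mathcal{D}_r}R_{D'}(D')
\end{equation*}
is non-negative almost everywhere and has integral $\eta_M$. The members of $\mathcal{D}_r$ are pairwise independent under $\lambda$, so $\E(B_M\mid D')=\eta_M-R_{D'}(D')$. Hence
\begin{equation*}
\mu_M^*:=\frac{\mu_M+B_M}{1+\eta_M}
\end{equation*}
is a probability density, depending only on $z_1,\ldots,z_r$, with $\E(\mu_M^*\mid D')=1$ for all $D'\in\mathcal{D}_r$. Thus $\mu_M^*\lambda\in\mathcal{N}$.

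Finally, $\|\mu_M^*-\mu_M\|_{L^1(\lambda)}\leq2\eta_M$. Therefore $\mu_M^*\lambda\to\rho\lambda$. By (\ref{close}), we also have $\mu_M^*\lambda\in\mathcal{O}(D,l,\varepsilon)$ as soon as $4\eta_M<\varepsilon/2$.
\end{proof}

By Lemma \ref{dense} and Baire's theorem, there is a measure $\nu\in\mathcal{N}$ which lies in $\mathcal{O}(D,l,1/n)$ for all $D\in\mathcal{D}$ and all $l,n\geq1$.

Fix $D$ and $l$. There are continuous functions $F_n$ with $F_n(D)\to e(z_l)$ in $L^1(\nu)$. Since $D$ is uniform under $\nu$, the sequence $(F_n)$ is Cauchy in $L^1(\T)$. Its limit $F$ satisfies $F(D)=e(z_l)$ almost surely. So there is a Borel map $\phi_{D,l}:\T\to\T$ with
\begin{equation}\label{det}
z_l=\phi_{D,l}(D)\qquad\nu\text{-almost surely}.
\end{equation}

Put $\sigma_0(u):=0$, $\sigma_1(u):=u$ and $\sigma_l:=\phi_{z_1,l}$ for $l\geq2$. Let $i<j$ and $D=z_j-z_i$. By (\ref{det}), we have almost surely
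\begin{equation*}
(\sigma_j-\sigma_i)(z_1)=D\qquad\text{and}\qquad\phi_{D,1}\big((\sigma_j-\sigma_i)(z_1)\big)=z_1.
\end{equation*}
Both $z_1$ and $D$ are uniform under $\nu$. The first identity therefore shows that $\sigma_j-\sigma_i$ preserves Lebesgue measure, and the second supplies its inverse. The case $i>j$ follows by changing the sign. This proves Theorem \ref{ortho}.

\section{Proofs of Theorems \ref{main} and \ref{upper}: The maximal number of bases}
Let the maps $\sigma_j$ of Theorem \ref{ortho} act on each coordinate of $\T^N$, and replace $\sigma_1(u)$ by $u+h$. All differences $\sigma_j-\sigma_i$ with $i\neq j$ remain Lebesgue automorphisms. We first show that the translates of the graph of $\sigma_j$ become equidistributed, in the mean, as $j\to\infty$.

\begin{lemma}\label{bessel}
For $F\in L^2(Q\times Q)$, let $I(F)$ be the integral of $F$, and put
\begin{equation*}
(A_jF)(a):=\int_QF(u,\sigma_j(u)+a)\,du.
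\end{equation*}
Then
\begin{equation*}
\sum_{j=0}^{\infty}\|A_jF-I(F)\|_{L^2(Q)}^2\leq\|F\|^2.
\end{equation*}
\end{lemma}
\begin{proof}
Let $L_j(u,v):=v-\sigma_j(u)\in\T^N$, and let $i\neq j$. The measure preserving substitution $v=\sigma_i(u)+a$ turns the pair $(L_i,L_j)$ into $(a,\,a+\sigma_i(u)-\sigma_j(u))$, which is uniform on $\T^N\times\T^N$. Hence the closed subspaces
\begin{equation*}
V_j:=\Big\{g\circ L_j:\ g\in L^2(\T^N),\ \int g=0\Big\}
\end{equation*}
of $L^2(Q\times Q)$ are mutually orthogonal. The substitution $v=\sigma_j(u)+a$ shows that the projection of $F$ onto $V_j$ is $(A_jF-I(F))\circ L_j$. The assertion is now Bessel's inequality.
\end{proof}

The next lemma shows that unimodular test functions suffice to detect a compact operator.

\begin{lemma}\label{compact}
Let $B$ be a compact self-adjoint operator on $L^2(Q\times Q)$. If $\langle Bw,w\rangle=0$ for every measurable $w$ with $|w|=1$, then $B=0$.
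\end{lemma}
\begin{proof}
Let $E\subset Q\times Q$ be measurable, with complement $E'$. Suppose that $|f|=\mathbf{1}_E$ and $|g|=\mathbf{1}_{E'}$. For every complex $\zeta$ with $|\zeta|=1$, the function $\zeta f+g$ is unimodular, so
\begin{equation*}
\langle Bf,f\rangle+\langle Bg,g\rangle+2\operatorname{Re}\big(\zeta\langle Bf,g\rangle\big)=0.
\end{equation*}
Varying $\zeta$, we get $\langle Bf,g\rangle=0$.

A number $re^{i\alpha}$ with $0\leq r\leq1$ is the mean of the two unimodular numbers $e^{i(\alpha\pm\arccos r)}$. Hence $\langle Bf,g\rangle=0$ for all bounded $f$ supported in $E$ and all bounded $g$ supported in $E'$. This means that $\mathbf{1}_{E'}B\mathbf{1}_E=0$. Interchanging $E$ and $E'$, we see that $B$ commutes with multiplication by $\mathbf{1}_E$.

If $B\neq0$, it has a non-zero eigenvalue, and the corresponding eigenspace is finite-dimensional. Let $f\neq0$ lie in this eigenspace. Then so does $\mathbf{1}_Ef$ for every $E$. Since Lebesgue measure has no atoms, these functions span an infinite-dimensional space, which is a contradiction.
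\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $w_0$ and $w_1$ be the functions $w$ in (\ref{mom}) and (\ref{chirp}). Since $L^2(Q\times Q)$ is separable, there is a countable set $\mathcal{W}$ of unimodular Borel functions which is $L^2$-dense in the set of all unimodular functions. Choose $w_2,w_3,\ldots$ in $\mathcal{W}$ so that each member of $\mathcal{W}$ occurs infinitely often.

Let $\mathcal{U}$ consist of the position basis and the bases $U_j:=U_{\sigma_j,w_j}$ for $j\geq0$. By Theorem \ref{overlap}, these bases are mutually unbiased with overlap $1$. By (\ref{mom}) and (\ref{chirp}), they include the standard triple.

Fix $w\in\mathcal{W}$, and let $j\to\infty$ through the indices with $w_j=w$. Taking $m=0$ in (\ref{U}), we see that the restriction of $U_j\varphi$ to $Q$ is $A_j(\overline{w}\,Z\varphi)$. By Lemma \ref{bessel}, it converges in $L^2(Q)$ to the constant $\langle Z\varphi,w\rangle$. Hence, for every $\varphi\in L^2(\R^N)$,
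\begin{equation}\label{limit}
\int_Q|(U_j\varphi)(s)|^2\,ds\to|\langle Z\varphi,w\rangle|^2.
\end{equation}

Let $\varrho$ be a density operator, with orthonormal eigenvectors $\varphi_n$ and eigenvalues $t_n\geq0$, where $\sum_nt_n=1$. For a unit vector $\varphi$, the left-hand side of (\ref{limit}) is at most $1$. So dominated convergence gives
\begin{equation}\label{recon}
P_{U_j}(\varrho)=\sum_nt_n\int_Q|(U_j\varphi_n)(s)|^2\,ds\to\langle Z\varrho Z^{-1}w,w\rangle.
\end{equation}

Now suppose that $\varrho$ and $\varrho'$ have the same probabilities (\ref{prob}), and put $B:=Z(\varrho-\varrho')Z^{-1}$. By (\ref{recon}), we have $\langle Bw,w\rangle=0$ for all $w\in\mathcal{W}$. By continuity, the same holds for all unimodular $w$. Lemma \ref{compact} gives $B=0$, that is, $\varrho=\varrho'$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{upper}}]
Let $\kappa$ be the common overlap. Choose a set $E\subset\R^N$ of measure $1/(2\kappa)$, and let $g:=\sqrt{2\kappa}\,\mathbf{1}_E$, which is a unit vector. For distinct members $U,U'$ of the family, (\ref{unb}) gives
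\begin{equation*}
\big|\langle U^{-1}g,(U')^{-1}g\rangle\big|=\big|\langle U'U^{-1}g,g\rangle\big|\leq\kappa\|g\|_{L^1}^2=\tfrac12.
\end{equation*}
The unit vectors $U^{-1}g$ are therefore at distance at least $1$ from one another. Since $L^2(\R^N)$ is separable, there are at most countably many of them.
\end{proof}

\section{Concluding remarks}
The definition (\ref{formal}) imposes no smoothness on the wave functions, and our construction makes real use of this freedom. Let $N=1$, and suppose that a Lebesgue automorphism is continuously differentiable on an interval. There it maps null sets to null sets, so it maps each subinterval onto a set of the same measure. Its derivative is therefore $\pm1$. Since a sum of two signs is never a sign, three maps whose differences are Lebesgue automorphisms cannot all be continuously differentiable on a common interval. Thus piecewise smooth maps give at most three bases through Theorem \ref{overlap}, namely position and two others. We do not know whether four mutually unbiased bases containing position and momentum can have continuous overlap kernels.

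The fourth basis (\ref{fourth}) is explicit, whereas the infinite family rests on Baire's theorem. A closed formula for a sequence as in Theorem \ref{ortho} would be of interest. Also, Theorem \ref{biuni} provides many solutions of $|f|=|\widehat f|=1$, but we make no claim to have found all of them.

Finally, (\ref{recon}) shows that our family still determines every state after finitely many bases have been removed. In prime power dimension $d$, each of the $d+1$ bases is needed. One may ask whether some mutually unbiased family in $L^2(\R)$ determines every state while none of its proper subfamilies does.

\begin{thebibliography}{99}
\bibitem{bs} G.~Bj\"orck and B.~Saffari, \emph{New classes of finite unimodular sequences with unimodular Fourier transforms. Circulant Hadamard matrices with complex entries}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 319--324.

\bibitem{br} J.R.~Brown, \emph{Approximation theorems for Markov operators}, Pacific J. Math. \textbf{16} (1966), 13--23.

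\bibitem{dr} W.~van Dam and A.~Russell, \emph{Mutually unbiased bases for quantum states defined over $p$-adic numbers}, arXiv:1109.0060.

\bibitem{dgn} S.~Di Marino, A.~Gerolin and L.~Nenna, \emph{Optimal transportation theory with repulsive costs}, in: Topological Optimization and Optimal Transport, De Gruyter, Berlin, 2017.

\bibitem{ev} A.B.~Evans, \emph{Orthogonal Latin Squares Based on Groups}, Springer, Cham, 2018.

\bibitem{gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{iv} I.D.~Ivanovi\'c, \emph{Geometrical description of quantal state determination}, J. Phys. A \textbf{14} (1981), 3241--3245.

\bibitem{mw} D.~McNulty and S.~Weigert, \emph{Mutually unbiased bases in composite dimensions -- a review}, Quantum \textbf{10} (2026), 2051; arXiv:2410.23997.

\bibitem{pwtr} E.C.~Paul, S.P.~Walborn, D.S.~Tasca and \L.~Rudnicki, \emph{Mutually unbiased coarse-grained measurements of two or more phase-space variables}, arXiv:1804.04480.

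\bibitem{srtw} T.L.~Silva, \L.~Rudnicki, D.S.~Tasca and S.P.~Walborn, \emph{Periodic discretized continuous observables are neither continuous nor discrete}, arXiv:2009.05062.

\bibitem{ww} S.~Weigert and M.~Wilkinson, \emph{Mutually unbiased bases for continuous variables}, Phys. Rev. A \textbf{78} (2008), 020303(R); arXiv:0802.0394.

\bibitem{wb} P.~Wocjan and T.~Beth, \emph{New construction of mutually unbiased bases in square dimensions}, Quantum Inf. Comput. \textbf{5} (2005), 93--101.

\bibitem{wf} W.K.~Wootters and B.D.~Fields, \emph{Optimal state-determination by mutually unbiased measurements}, Ann. Physics \textbf{191} (1989), 363--381.
\end{thebibliography}
\end{document}
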